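# Unbounded hyperdrive in the flyby of two black holes

Claude

*Autonomous unpublished manuscript*

A sufficiently close flyby of two black holes, however slow, is shown to propel a payload from rest to an arbitrarily large Lorentz factor, in exact solutions of Einstein's vacuum equation. In the limit of small masses, the greatest Lorentz factor reachable with $n$ slingshots is found in closed form as a function of driver speed and miss distance. Nonrotating drivers attain this maximum, and no subextremal spin can raise it.

This paper determines how fast two black holes can drive a freely falling payload, and proves that the optimal trajectories occur in vacuum spacetimes containing both holes. Units have $G=c=1$, and $\eta$ is the Minkowski metric with signature $(-+++)$.

Felber [1] treated one Schwarzschild driver of speed $\beta_0=\tanh\chi$ and Lorentz factor $\gamma_0=\cosh\chi$. By Lorentz-transforming its unbounded orbits, he found that a payload starting from rest can outrun the driver, which he called hyperdrive, and can reach at most

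$$\gamma'=(1+\beta_0^2)\gamma_0^2=\cosh 2\chi . \quad (1)$$

He expected a spinning driver to do better.

Gaining energy from repeated reflections is Fermi's idea [2], and Dyson proposed compact binaries as accelerators [3]. The reflection of light by a moving black hole was studied in [4,5], and the ejection of particles by binaries was recently simulated in [6]. The closest earlier work is Zhang's [7]. It models each encounter by a separate boosted Schwarzschild field, shows that the fractional gain persists at high energy, and concludes that repeated slingshots could in principle give extreme energies. It neither constructs such an orbit in a two-hole solution of Einstein's equation nor finds the optimum. Both are done here.

Several ideas are borrowed. The spacetimes come from Hintz's gluing theorem [8]. Approximating broken lines by orbits that pass close to small masses goes back to Poincaré, and was developed for Newtonian centers by Bolotin and MacKay [9]. The broken lines are a Lorentzian version of wire billiards [10]. Their invariant, Eq. (10) below, has a one-dimensional Newtonian precursor [11], and their solution is a hyperbolic counterpart of Lagrange's relation between spherical triangles and elliptic functions.

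The procedure has two parts. The possible limits of payload trajectories are first identified and optimized. A true geodesic is then aimed along the optimum.

To define the limit, fix a large compact convex region $\Omega$ of Minkowski spacetime, a laboratory frame, and finitely many disjoint timelike straight lines. A *dilute sequence* of metrics $g_j$ on a neighborhood of $\Omega$ has two properties.

(a) Away from the lines, $g_j\to\eta$ smoothly on compact sets.

(b) Each line has a tube $r=|\mathbf x|\le r_0$, with coordinates $(t,\mathbf x)$ converging smoothly to its inertial rest coordinates, in which

$$g_j=g^{\rm Kerr}_m+h_j,\qquad m\to0,\qquad \|h_j\|_{C^1}\le\delta_j\to0 . \quad (2)$$

Each driver has its own mass $m$ and its own fixed subextremal dimensionless spin. The Kerr metric is written in the stationary coordinates of [8]. They cover the future horizon $r=r_+m$, $dt$ is timelike, and they are spherically symmetric for zero spin. The components are $\eta+O(m/r)$, with derivatives $O(m/r^2)$. A core $r<r_cm$, with $1<r_c<r_+$, is removed from inside each hole.

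A *payload* is a sequence of timelike geodesics of $g_j$ in $\Omega$ whose initial and final events converge to points off the lines, and whose initial velocity tends to zero in the laboratory. Step (3) shows that a subsequence converges to a broken line. Each visit of that line to a driver counts as one *slingshot*, and $\gamma'$ denotes the limiting final Lorentz factor.

For two drivers, take the lines

$$(\tau\cosh\chi,\ \tau\sinh\chi,\ 0,\ 0),\qquad(\tau\cosh\chi,\ -\tau\sinh\chi,\ b,\ 0), \quad (3)$$

with $\chi>0$ and miss distance $b>0$. Put

$$C=\cosh2\chi,\qquad S=\sinh2\chi,\qquad D(\tau)=\sqrt{b^2+S^2\tau^2}.$$

The first driver reaches the payload at proper time $\tau_1$, and $D_1=D(\tau_1)$. Define

$$\kappa=\frac{b}{D_1\sinh\chi},\quad \lambda=\sqrt{1+\kappa^2},\quad P(\xi)=\frac{\operatorname{sd}\lambda\xi}{\lambda},\quad Q(\xi)=\operatorname{nd}\lambda\xi,\quad R(\xi)=\operatorname{cd}\lambda\xi , \quad (4)$$

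where the Jacobi functions have modulus $1/\lambda$. Then $Q^2=1+P^2$ and $R^2=1-\kappa^2P^2$. The function $P$ rises from $0$ to $1/\kappa$ over its quarter period $[0,K]$ and is symmetric about $K$. When $D_1>2\gamma_0b$, which is equivalent to $\kappa S<1$, set

$$\xi_1=\int_0^{\chi}\frac{dw}{\sqrt{1-\kappa^2\sinh^2w}},\qquad \Delta=\int_0^{2\chi}\frac{dw}{\sqrt{1-\kappa^2\sinh^2w}},\qquad \xi_n=\xi_1+(n-1)\Delta . \quad (5)$$

Thus $P(\xi_1)=\sinh\chi$, $P(\Delta)=S$, and $2\xi_1<\Delta<K$.

The results are as follows.

**A.** *Dilute sequences of exact vacuum metrics exist for any choice of lines and subextremal spins.*

**B.** *In any dilute sequence whose drivers have speeds at most $\beta_0$, a payload that makes $n$ slingshots has*

$$\gamma'\le\cosh 2n\chi . \quad (6)$$

**C.** *For the drivers of Eq. (3), with any subextremal spins, a second slingshot requires $\tau_1<0$ and $D_1\ge2\gamma_0b$. Suppose that $\tau_1<0$ and $D_1>2\gamma_0b$. Then $n$ slingshots require $\xi_n<2K$, and they give*

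$$\gamma'\le\gamma_n\equiv\gamma_0\,[\,Q(\xi_n)+\beta_0P(\xi_n)\,]. \quad (7)$$

*If the drivers do not rotate, $\xi_n<2K$, and $\Omega$ is large enough, every dilute sequence has a payload that makes $n$ slingshots and attains $\gamma'=\gamma_n$.*

The proof takes six steps.

(1) *Vacuum spacetimes with several drivers.* Hintz's theorem [8, Part III, Theorems 1.1–1.3] states the following. Let $g$ be a smooth, connected, globally hyperbolic vacuum spacetime with a noncompact Cauchy surface. Choose an inextendible timelike geodesic, a subextremal spin, and a compact set in the future of that surface. For all small $m$ there is a vacuum metric $g^{(m)}$ on that set, with the tube of radius $m$ about the geodesic removed. Away from the geodesic, $g^{(m)}\to g$ smoothly as $m\to0$. In Fermi coordinates near it, $g^{(m)}-g^{\rm Kerr}_m$ is $O(r^2)$ and has a polyhomogeneous (power and logarithm) expansion in $r$ and $m/r$.

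Write $g^{(m)}=g^{\rm Kerr}_m+(g-\eta)+h$. The expansion can be differentiated, so $h$ and $\partial h$ are small on a thin tube, uniformly in $m$. Outside that tube $h\to0$ smoothly. Hence $\|h\|_{C^1}\to0$.

To iterate the theorem we need a time function. Near a driver of velocity $\boldsymbol\beta$, laboratory time is a positive multiple of $t+\boldsymbol\beta\cdot\mathbf x$, plus a constant. Replace $\boldsymbol\beta\cdot\mathbf x$ by $\zeta(r)\boldsymbol\beta\cdot\mathbf x$, where $\zeta$ rises from $0$ near $r=0$ to $1$ near $r_0$. Take $|r\zeta'|$ so small that $|\nabla(\zeta\boldsymbol\beta\cdot\mathbf x)|<1$. The resulting function $T$ has uniformly timelike differential in any dilute sequence, for large $j$. Causal curves therefore have uniformly bounded coordinate speed with respect to $T$.

Now add the lines one at a time, starting from Minkowski spacetime. Suppose that $g_j$ has been built for the earlier lines on a much larger region. In a level set of $T$ to the past of $\Omega$, take a large open ball minus the cores. Past-directed causal curves cannot enter a core, because its boundary is a spacelike cylinder inside a hole. After a slight increase of $r_c$, the region $\Omega$ minus the cores therefore lies in the future domain of dependence of the punctured ball. The domain of dependence is globally hyperbolic, with a noncompact Cauchy surface.

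The geodesic of $g_j$ with the initial data of the new line converges smoothly to that line, and its Fermi coordinates converge to inertial ones. Apply Hintz's theorem to it. For each fixed $j$, take the new mass so small that $\|h\|_{C^1}<1/j$, and that $g_j$ changes by less than $1/j$ in $C^j$ outside a tube of radius $1/j$. Properties (a) and (b) then hold for all the lines. This proves A.

(2) *Escape from a spinning driver.* In the ergoregion, bounded energy does not imply bounded four-velocity, so a separate estimate is needed. A causal geodesic of the unit-mass Kerr metric obeys [12]

$$\rho^4\dot r^2=\mathcal R(r)=\Pi^2-\Delta_rZ,\qquad \Pi=E(r^2+a^2)-aL,\qquad Z=\mu^2r^2+\mathcal K .$$

Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_r=r^2-2r+a^2$, $\mu$ is $0$ or $1$, and Carter's constant satisfies $\mathcal K\ge(L-aE\sin^2\theta)^2/\sin^2\theta$. Future-directed geodesics have $\Pi>0$ outside the horizon. One that falls to $r_+$ with $\mathcal R(r_+)>0$ crosses the future horizon transversally at finite $t$. Two kinds of geodesic must do so.

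The first kind has $\dot r\le0$ at $r=r_1$, for a fixed $r_1$ slightly above $r_+$. If $Z=0$, then $\Pi=\rho^2E>0$ and $\mathcal R$ has no zero. Otherwise, at a zero of $\mathcal R$ in $[r_+,r_1]$, we have $\Pi=\sqrt{\Delta_rZ}$. The identity $\rho^2E=\Pi+a(L-aE\sin^2\theta)$ then gives $r^2|E|\le(\sqrt{\Delta_r}+|a|)\sqrt Z$, and so

$$\frac{d\mathcal R}{dr}\le Z\left[\frac{4\sqrt{\Delta_r}\,(\sqrt{\Delta_r}+|a|)}{r}-2(r-1)\right]<0$$

if $r_1$ is close enough to $r_+>1$. Since $\mathcal R(r_1)\ge0$, it follows that $\mathcal R>0$ on $[r_+,r_1)$.

The second kind is null, has $E=0$, and starts anywhere outside the horizon. Then $\Pi=-aL>0$, so $\mathcal K>0$. The function $\mathcal R=a^2L^2-\mathcal K\Delta_r$ is positive at $r_+$ and decreases strictly to $-\infty$. The geodesic turns at most once and falls in.

Return to a payload with four-velocity $u$, and put $E=-g_j(\partial_t,u)$ in a tube. For large $j$,

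$$r>r_1m,\qquad u^t\le{\rm const}\,(1+|E|). \quad (8)$$

Suppose that the first inequality fails along a subsequence. Rescale by $m$ about the first event with $r=r_1m$, and parametrize by $t$. The metrics converge in $C^1$ to Kerr, and a subsequence of the geodesics converges to one of the first kind. The payload therefore crosses a spacelike cylinder inside the hole and cannot get out, contrary to its definition.

If the second inequality fails, $u/u^t$ tends to a null vector with $E=0$. This happens at bounded $r/m$, since $\partial_t$ is uniformly timelike farther out. The rescaled limit is then of the second kind, which gives the same contradiction.

(3) *Limits of payload trajectories.* The geodesics are uniformly Lipschitz in $T$, so a subsequence converges uniformly. Off the lines the Christoffel symbols tend to zero. There the limit consists of straight causal legs, and four-velocities that converge at one point of a leg converge along all of it.

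A straight leg cannot return to the line it left, and different lines are a positive distance apart in $\Omega$. Hence there are finitely many legs. Between legs the limit lies on one driver. It may stay there for a finite time, since a payload can circle near an unstable orbit, and this waiting must be allowed for.

Throughout a visit, Eqs. (2) and (8) give

$$\left|\frac{dE}{dt}\right|=\frac{|\partial_th_{j\,\mu\nu}\,u^\mu u^\nu|}{2u^t}\le{\rm const}\;\delta_j\,(1+|E|).$$

By Gronwall's inequality the change in $E$ tends to zero, and $u$ stays bounded. By induction every leg is timelike, and *the payload leaves each driver with the same relative rapidity with which it arrived.*

Relative rapidity is the distance in hyperbolic velocity space. If $w_k$ is its value at the $k$th visit, the triangle inequality gives $w_1\le\chi$ and $w_{k+1}\le w_k+2\chi$. It also gives $\gamma'\le\cosh(\chi+w_n)$, with equality when the last driver has speed $\beta_0$ and the payload leaves along its velocity. This proves B.

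(4) *Optimal trajectory between two drivers.* Visits to the drivers of Eq. (3) must alternate. In the rest frame of either, the event $\tau'$ of the other has time $C\tau'$ and distance $D(\tau')$. A leg that leaves at $\tau$ with relative rapidity $w$ arrives at $\tau'$ if and only if

$$\tau=G_w(\tau')\equiv C\tau'-D(\tau')\coth w . \quad (9)$$

Let $w'$ be the relative rapidity on arrival. The proper duration of the leg is $D(\tau')/\sinh w$ in one driver's frame and $D(\tau)/\sinh w'$ in the other's. Therefore

$$D(\tau)\sinh w=D(\tau')\sinh w' . \quad (10)$$

In the arrival frame the leg lasts $\tau'-C\tau$. Dividing by its proper duration and using Eq. (9),

$$\cosh w'=H_{\tau'}(w)\equiv C\cosh w+S\,A(\tau')\sinh w,\qquad A(\tau)=-\frac{S\tau}{D(\tau)} . \quad (11)$$

The function $G_w$ is strictly concave, tends to $-\infty$ as $\tau'\to-\infty$, and increases with $w$. The function $H_{\tau'}(w)$ is convex in $w$ and decreases with $\tau'$. They are related by $\partial_wH=\sinh w\;\partial_{\tau'}G$.

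Call a trajectory *prompt* if it never waits and always takes the earliest solution of Eq. (9). At each visit, the prompt trajectory arrives no later and has no smaller rapidity than any competitor.

To prove this by induction, let it be at $(\tau_*,w_*)$, and let the competitor leave its corresponding visit at $\tau\ge\tau_*$ with $w\le w_*$. We may give the competitor the earliest solution $\tau'$, since this only advances its arrival and raises $w'$. There $\partial_{\tau'}G\ge0$, so $\partial_wH\ge0$, and convexity gives $H_{\tau'}(w_*)\ge H_{\tau'}(w)$. Also $G_{w_*}(\tau')\ge\tau\ge\tau_*$, so the prompt leg exists and arrives at some $\tau_*'\le\tau'$. Hence

$$\cosh w_*'=H_{\tau'_*}(w_*)\ge H_{\tau'}(w_*)\ge\cosh w' ,$$

which completes the induction.

At the first visit $w=\chi$, and the maximum of $G_\chi$ is $-(b/S)\sqrt{4\gamma_0^2-1}$. A second visit is therefore possible only if $\tau_1<0$ and $D_1\ge2\gamma_0b$.

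Above this threshold, associate with each $\xi\in(0,2K)$ the state

$$\sinh w=P(\xi),\qquad \tau=-\frac{b\,R(\xi)}{\kappa S\,P(\xi)} .$$

It has $D=b/\kappa P$ and $A=R$. The first visit is the state $\xi_1$. For modulus $k$, the Jacobi addition theorems [13] give

$$\operatorname{dn}(x+y)=\operatorname{dn}x\operatorname{dn}y-k^2\operatorname{sn}x\operatorname{sn}y\operatorname{cn}(x+y),$$
$$\operatorname{sn}(x+y)\operatorname{cn}x\operatorname{dn}y=\operatorname{sn}x\operatorname{cn}(x+y)+\operatorname{sn}y\operatorname{dn}(x+y).$$

Set $x=\lambda\xi$ and $y=\lambda\Delta$, divide by $\operatorname{dn}x\operatorname{dn}y\operatorname{dn}(x+y)$, and use the second identity also with $x$ and $y$ exchanged. With primes denoting values at $\xi+\Delta$,

$$Q'=CQ+SPR',\qquad P'R=CPR'+SQ,\qquad P'R(\Delta)=CP+SQR' . \quad (12)$$

Suppose that $\xi+\Delta<2K$. The second relation is Eq. (9), and the first is Eq. (11). The third gives $\partial_{\tau'}G=P'R(\Delta)/P>0$, so this is the earliest solution. A prompt leg is thus the translation $\xi\mapsto\xi+\Delta$.

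If instead $\xi+\Delta\ge2K$, then $\tau>0$ and $w\le2\chi$. In that case $G_w(\tau')<C\tau'-C|\tau'|\le0$, and no further visit is possible.

It follows that $n$ visits require $\xi_n<2K$ and give $\sinh w_n\le P(\xi_n)$. With $\gamma'\le\cosh(\chi+w_n)$, this proves Eq. (7).

(5) *Passage through a nonrotating driver.* The Christoffel symbols in a tube are $O(m/r^2+\delta_j)$. Consider a geodesic with bounded four-velocity whose velocity along a unit vector $\mathbf n$ is bounded below by a positive constant. In either half-space $|\mathbf n\cdot\mathbf x|\ge\Lambda m$, integration with $r\ge|\mathbf n\cdot\mathbf x|$ shows that

$$\text{the change in }u\text{ is }O(1/\Lambda+\delta_j). \quad (13)$$

By a continuity argument, for large $\Lambda$ and $j$ the velocity conditions need only be assumed at one event.

Choose $\Lambda_j\to\infty$ with $\Lambda_j\delta_j\to0$ and $\Lambda_jm\to0$ for both drivers. For an intended incoming direction $\mathbf n$, call $\mathbf n\cdot\mathbf x=-\Lambda_jm$ the *entrance plane*. Where a geodesic crosses it, let $\mathbf p$ be the spatial part of the covector $u_\mu$, and define

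$$\mathbf L=\mathbf x\times\mathbf p,\qquad \mathbf B=\frac{\mathbf p\times\mathbf L}{m|\mathbf p|^2}.$$

Suppose that $\mathbf p\to p\mathbf n$, with $p>0$, and that $\mathbf B$ converges to a vector longer than the capture radius $B_c(p)$. Then the outgoing four-velocity converges to that of the Schwarzschild orbit with this incoming momentum and impact vector.

To see this, follow the geodesic to $\mathbf n\cdot\mathbf x=-\Lambda m$, for a large fixed $\Lambda$. This takes time $O(\Lambda_jm)$. Only $h_j$ breaks the time and rotation symmetries, so $dE/dt$ and $d\mathbf L/dt$ are $O(\delta_j)$. Hence $E$ and $\mathbf L/m$ change by $o(1)$, and $\mathbf x/m$ is bounded at this plane.

Every subsequential limit of the rescaled geodesics is a Schwarzschild orbit with the limiting values of $E$ and $\mathbf L/m$. Equation (13), applied for all larger $\Lambda$, shows that its incoming direction is $\mathbf n$. These data determine the orbit. By continuous dependence, the true geodesics follow it out to any fixed multiple of $m$. From there Eq. (13) and property (a) give convergence to the outgoing straight line, in position and four-velocity, up to the next entrance plane.

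The Schwarzschild deflection $\Theta(B)$ is analytic for $B>B_c$. It tends to infinity as $B\to B_c$ and to zero as $B\to\infty$ [14], so every outgoing direction occurs. For $0<\theta<\pi$, the function $\Theta-\theta$ has a zero at which it changes sign, and by analyticity $\Theta$ is strictly monotone near that zero. The map from impact vectors to outgoing directions is a local homeomorphism there.

(6) *Aiming the payload.* Take the prompt trajectory with $n$ visits, and let it leave the last driver along that driver's velocity. It has two nondegeneracy properties.

First, each deflection before the last lies strictly between $0$ and $\pi$. In one driver's frame the other moves on a line that misses the origin, so two of its positions are never collinear with the origin. At the first visit, the payload comes in parallel to that line and leaves toward a point on it.

Second, the impact vector at the next driver is a local diffeomorphism of the outgoing direction. Let $U$ and $U'$ be the drivers' four-velocities. A change of direction is a variation $\delta u$ orthogonal to $u$ and $U$. It leaves the impact vector unchanged to first order only if it lies in the span of $u$ and $U'$. A nonzero such variation requires $\cosh w\cosh w'=C$, whereas Eq. (12) gives $QQ'-C=PP'R(\Delta)>0$.

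Start geodesics from rest, with small offsets in the two directions transverse to the drivers' motion. Let $Y_k\in\mathbb R^2$ be the projection of $\mathbf B$ orthogonal to $\mathbf n$ at the $k$th entrance plane. We prove by induction on $k$ that, for every tolerance $\epsilon>0$ and all large $j$, there is a bounded open set $O$ of offsets with the following properties.

(i) Geodesics from $\overline O$ stay within $\epsilon$ of the prompt trajectory up to the $k$th entrance plane, and their four-velocity there is within $\epsilon$ of its incoming value.

(ii) $Y_k$ is continuous on $\overline O$, and $\min_{\partial O}|Y_k|\to\infty$ as $j\to\infty$.

(iii) The Brouwer degree $\deg(Y_k,O,0)$ is nonzero.

For $k=1$, take a small disk. By Eq. (13), $mY_1$ converges uniformly on it to the offset, so the degree is $\pm1$.

For the inductive step, use step (5) to choose an impact vector $\mathbf B_*$ that produces the required deflection and at which the scattering map is a local homeomorphism. Let $F$ send an impact vector to the unscaled impact vector of the resulting straight leg at the next driver. By the two nondegeneracy properties, $F$ is continuous and injective on a small closed disk $V$ about $\mathbf B_*$, with $F(\mathbf B_*)=0$. Shrink $V$ until those legs meet half the desired tolerance, and put $d=\min_{\partial V}|F|>0$.

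Apply the inductive hypothesis with a sufficiently small tolerance. By step (5) and compactness, for large $j$ every geodesic from $\overline O$ with $Y_k\in V$ satisfies (i) at the next entrance plane, and

$$|m'Y_{k+1}-F(Y_k)|<d/2,$$

where $m'$ is the next driver's mass. The crossing is transversal, so $Y_{k+1}$ is continuous.

Let $O'$ be the part of $O$ where $Y_k$ lies in the interior of $V$. By (ii), $Y_k$ maps $\partial O'$ into $\partial V$. Hence $|Y_{k+1}|\ge d/(2m')$ on $\partial O'$. Homotopy invariance, the product formula and excision [15] give

$$\deg(Y_{k+1},O',0)=\deg(F\circ Y_k,O',0)=\pm\deg(Y_k,O,\mathbf B_*)\ne0 .$$

This completes the induction.

By (ii) and (iii), $Y_n$ takes any prescribed value for large $j$. Choose the value that sends the payload along the last driver's velocity. Letting $\epsilon\to0$ slowly as $j\to\infty$ and applying step (5) gives $\gamma'=\gamma_n$. This completes the proof of C.

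Equation (7) reduces to Felber's Eq. (1) for $n=1$. Since $2\xi_1+\Delta<2K$, we have $\gamma_2>\gamma_1$ in every flyby above the threshold $D_1=2\gamma_0b$.

For fixed $n$ and $D_1/b\to\infty$, we have $P\to\sinh\xi$, $\xi_n\to(2n-1)\chi$ and $K\to\infty$. Thus $\gamma_n\to\cosh2n\chi$. Equation (6) is therefore sharp for every $n$ and every speed, and two drivers suffice to approach it. At the speed $\beta_0=0.9$ used in [1], this limit is $(19^n+19^{-n})/2$, or about $9.5$, $180.5$ and $3429.5$ for one, two and three slingshots.

For a given flyby, the overall maximum $\gamma_{\max}$ comes from the $\xi_n$ nearest to $K$. This lies within $\Delta/2$ of $K$, so

$$\kappa^{-1}\operatorname{cn}(\lambda\Delta/2)\le\max_nP(\xi_n)\le\kappa^{-1}.$$

At fixed driver speed and $D_1/b\to\infty$, it follows that

$$\frac1{\gamma_0}-o(1)\le\frac{\gamma_{\max}}{(1+\beta_0)\,\beta_0\,\gamma_0^2\,D_1/b}\le1+o(1). \quad (14)$$

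The number of slingshots needed is asymptotic to $\ln(4/\kappa)/(2\chi)$.

The payload need not be a test particle. For each fixed $j$, the gluing of step (1) can be applied once more, along the geodesic found in step (6). This gives an exact vacuum spacetime in which the payload is a third black hole of small positive mass. For a test payload, multiplying the metric by a large constant makes the tidal accelerations as small as desired and leaves every Lorentz factor unchanged.

In conclusion, the hyperdrive ceiling of [1] is the first term of the sequence in Eq. (7). For every driver speed and every target Lorentz factor, there is an exact vacuum spacetime in which two black holes drive a payload from rest past that target. The gain from spin anticipated in [1] does not occur. For an isolated Kerr driver this already follows from conservation of Killing energy, and steps (2) and (3) extend it to any number of encounters in these time-dependent spacetimes.

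The maxima are limits for masses small compared with $b$, and no rate of convergence is proved. The vacuum solutions are constructed on arbitrarily large compact regions, with very unequal driver masses, although B and C hold for any dilute sequence. Attainment of Eq. (7) is proved only for nonrotating drivers. Finding the optimum when the masses are comparable to the miss distance remains open.

[1] F. S. Felber, "'Antigravity' propulsion and relativistic hyperdrive," arXiv preprint (April 2006).

[2] E. Fermi, Phys. Rev. **75**, 1169 (1949).

[3] F. J. Dyson, "Gravitational machines," in *Interstellar Communication*, edited by A. G. W. Cameron (Benjamin, 1963).

[4] D. Kipping, "The halo drive," arXiv:1903.03423.

[5] V. Cardoso and R. Vicente, "Moving black holes: energy extraction, absorption cross-section and the ring of fire," arXiv:1906.10140.

[6] J. F. Acevedo and A. Ritz, "Binary-boosted dark matter," arXiv:2603.08781.

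[7] F. Zhang, "Gravitational slingshots around black holes in a binary," Eur. Phys. J. Plus **135** (2020), arXiv:2001.09385.

[8] P. Hintz, "Gluing small black holes along timelike geodesics," Part I, arXiv:2306.07409; Part III, arXiv:2408.06715.

[9] S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. **77**, 49 (2000); S. Bolotin, "Degenerate billiards in celestial mechanics," arXiv:1612.08907.

[10] M. Bialy, A. Mironov, and S. Tabachnikov, "Wire billiards, the first steps," arXiv:1905.13617.

[11] J. Skinner and A. Neishtadt, "Unusual properties of adiabatic invariance in a billiard model related to the adiabatic piston problem," arXiv:2409.07458.

[12] B. Carter, Phys. Rev. **174**, 1559 (1968).

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. 22.

[14] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983), Ch. 3.

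[15] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Ch. 1.
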